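\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Decidable surjectivity of cellular automata]
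{Surjectivity of cellular automata: decidability beyond virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a two-generated, one-ended, elementary amenable group on which
surjectivity, injectivity and bijectivity of cellular automata are all
decidable.  This answers a question of Ceccherini-Silberstein, Coornaert,
Fiorenzi and Schupp, who asked whether any of these problems can be decidable
on a finitely generated group that is not virtually free.  The group is a
limit of virtually free groups, chosen so that the equations along the edges
of a tree determine which pattern counts can occur.  Each automaton then has
an integer matrix pencil $M(z)$.  The automaton is surjective exactly when
$M(z)$ has no nonzero kernel vector with nonnegative Laurent coefficients,
and injective exactly when no $M(r)$ with $r>0$ has a nonzero nonnegative
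kernel vector.  Finally, every Turing degree is the common degree of the
three problems on some group of this kind.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decision problems and virtual freeness}

Whether a cellular automaton is onto, and whether it is one-to-one, are
classical algorithmic questions of symbolic dynamics.  They make sense over
any finitely generated group, and their difficulty depends on the group; see
\cite{AmorosoPatt,MullerSchupp,Kari,CCFS,Theyssier}.

Let $\Gamma$ be a group with a fixed finite generating set.  A
\emph{cellular automaton} on $\Gamma$ is specified by a finite alphabet
$\cA$, words $s_1,\ldots,s_k$ in the generators and their inverses, and a
local rule $\mu:\cA^k\to\cA$.  It is the map $F:\cA^\Gamma\to\cA^\Gamma$
given by
\begin{equation}
 F(x)(g)=\mu\bigl(x(s_1g),\ldots,x(s_kg)\bigr).
\label{eq:CA}
\end{equation}
The \emph{surjectivity problem} for $\Gamma$ takes these data as input and
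asks whether $F$ is onto.  The \emph{injectivity} and \emph{bijectivity
problems} are defined in the same way.  Their decidability does not depend
on the generating set.

Amoroso and Patt solved the problems for $\Z$ \cite{AmorosoPatt}.  They are
decidable for every virtually free group, by the theorem of Muller and
Schupp on monadic second-order logic \cite{MullerSchupp}.  Kari proved that
they are undecidable for $\Z^d$ with $d\geq2$ \cite{Kari}.  In view of these
results, Ceccherini-Silberstein, Coornaert, Fiorenzi and Schupp asked
\cite{CCFS}:
\begin{quote}
Are there any finitely generated groups which are not virtually free but for
which the Surjectivity, Injectivity or Bijectivity Problems are decidable?
\end{quote}

The known evidence suggested that there are none.  Kuske and Lohrey proved
that the monadic second-order theory of a Cayley graph is decidable only for
virtually free groups \cite{KuskeLohrey}, so the existing algorithm cannot be
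extended.  Theyssier showed that a fixed first-order property of cellular
automata is already undecidable on the remaining groups, and recorded the
injectivity problem as open \cite{Theyssier}.  Most recently, Barbieri and
Bitar extended Kari's reduction from the domino problem to all groups that
carry a suitable space-filling tileset \cite{BarbieriBitar}.  We show that
the answer is nevertheless positive, for all three problems at once.

\begin{thma}
\label{thm:main}
There is a two-generated group $\Gamma$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ has an infinite locally finite normal subgroup with quotient
$\Z$.  In particular, it is elementary amenable, one-ended, and not
virtually free.
\item $\Gamma$ has decidable word problem.
\item The surjectivity, injectivity and bijectivity problems for $\Gamma$
are decidable.
\end{enumerate}
\end{thma}

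The alphabet and the neighborhood are part of the input in \textup{(iii)},
and no algebraic structure is assumed of the local rule.

\subsection{The counting criterion}

Our approach resembles an idea of Xu \cite{Xu}: impose the local equations of
a group action only along a tree, and ask whether the deleted equations add
anything.  For pseudo-orbits of the full shift, Xu proves that the equations
along a spanning tree can suffice only when the group is virtually free.
That statement concerns individual configurations.  We ask the same question
about \emph{pattern counts}, and find one-ended groups on which the tree
equations do suffice.

The groups are built from \emph{towers} of finite groups
\[
 A_0<A_1<A_2<\cdots,\qquad A_m=\langle a_0,\ldots,a_m\rangle,
\]
by adjoining an element $t$ with $t^{-1}a_it=a_{i+1}$.  The resulting group
$\Gamma$ is covered by the right translates of the finite \emph{box}
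\[
 B_m=\{t^ku:0\leq k\leq m,\ u\in A_m\}.
\]
Two translates at consecutive heights are joined when they share a translate
of $B_{m-1}$.  This graph is a quotient of the Bass--Serre tree of a
virtually free HNN extension of $A_m$.  Its edges impose one linear
condition on pattern counts: a pattern on $B_{m-1}$ occurs as often at the
top of the boxes of one height as at the bottom of the boxes of the next.
Roughly, we call a tower \emph{extensible} if every nonnegative solution of
this condition can be realized on the next larger box.  The exact definition
is Definition~\ref{def:extensible}.

Given an automaton $F$, we apply this to pairs of configurations with the
same image, counting only the patterns on which the two configurations
differ.  The linear condition is then encoded by two matrices $U$ and $V$
with nonnegative integer entries.  They are computed from $F$ and one finite
group $A_m$ in Subsection~\ref{subsec:matrix}.  Put $M_F(z)=zU-V$.

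\begin{thma}
\label{thm:criterion}
Let $\Gamma$ be the group of an extensible tower, and let $F$ be a cellular
automaton on $\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F$ is surjective if and only if the equation $M_F(z)w(z)=0$ has no
nonzero solution whose entries are real Laurent polynomials with nonnegative
coefficients.
\item $F$ is injective if and only if, for every real $r>0$, the equation
$M_F(r)w=0$ has no nonzero solution with nonnegative real entries.
\end{enumerate}
\end{thma}

Condition \textup{(b)} is a first-order statement about the real field.
Condition \textup{(a)} involves polynomials of unbounded degree.  It is
decidable by the one-variable case of a positivity theorem of Einsiedler,
Mouat and Tuncel \cite{EMT}, whose use in decision problems for groups we
take from Dong \cite{Dong}.  We include a proof of the case that we need.

Other ingredients also have precedents.  Linear balance conditions for
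tilings of free groups are due to Piantadosi \cite{Piantadosi}.  Hellouin de
Menibus and Maturana Cornejo proved that they are necessary for tilings of
amenable groups \cite{HellouinMaturana}.  Amenable limits of virtually free
groups, of the same general shape as ours, were constructed by Ol'shanskii,
Osin and Sapir \cite{OOS}.  We realize counts by an auxiliary finite set on
which the group acts, as Xu does with coset labels in his finite-index
theorem, and we glue such sets by the standard argument for graphs of finite
groups \cite[Chapter~II, \S2.6]{Serre}.  The new points are the construction
of extensible towers and the criterion itself.

\subsection{Effective bounds and Turing degrees}

On $\Z^2$, Kari's theorem rules out computable bounds on the neighborhood of
an inverse automaton and on the size of a pattern without preimage.  On our
group both bounds exist.

\begin{corollary}
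\label{cor:bounds}
For the group $\Gamma$ of Theorem~\ref{thm:main} there is a computable
function $\beta$ with the following property.  Let $F$ have a description of
length at most $n$.  If $F$ is bijective, then $F^{-1}$ has a neighborhood
contained in the ball of radius $\beta(n)$.  If $F$ is not surjective, then
some pattern on that ball occurs in no image of $F$.
\end{corollary}

The construction leaves a free choice at every stage.  Varying it shows that
the complexity of the three problems is unrestricted.

\begin{corollary}
\label{cor:degrees}
For every Turing degree $\mathbf d$ there is a two-generated, one-ended,
elementary amenable group whose word, surjectivity, injectivity and
bijectivity problems all have degree $\mathbf d$.
\end{corollary}

Our groups are not finitely presented.  We do not decide whether a finitely
presented example exists.

\subsection*{Organization}
Section~\ref{sec:prelim} states the results that we quote and proves the
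positivity lemma.  Section~\ref{sec:towers} constructs extensible towers.
Section~\ref{sec:criterion} defines the pencil $M_F$ and proves
Theorem~\ref{thm:criterion}.  Section~\ref{sec:decision} deduces
Theorem~\ref{thm:main} and the two corollaries.

\section{Preliminaries}
\label{sec:prelim}

We write $e$ for the identity of a group and $\Sym(D)$ for the symmetric
group on $D$ points.  Alphabets of automata have at least two symbols, the
other case being trivial.

\subsection{Cellular automata}

The maps \eqref{eq:CA} commute with the right shift
$(\sigma_gx)(h)=x(hg)$.  The inversion $g\mapsto g^{-1}$ converts this
convention into the left-shift convention of \cite{CCFS}.  An automaton is
\emph{pre-injective} if two distinct configurations that differ at only
finitely many sites never have the same image.  We use the Garden of Eden
theorem.

\begin{theorem}
\cite{CMS}
\label{thm:GoE}
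A cellular automaton with finite alphabet on a finitely generated amenable
group is surjective if and only if it is pre-injective.
\end{theorem}

In particular, injectivity and bijectivity coincide on such a group.

\subsection{Linear inequalities and real algebra}

The first statement below is the effective form of the Minkowski--Weyl
theorem.  The second is Gordan's theorem; its proof by Fourier--Motzkin
elimination is valid over every ordered field.

\begin{theorem}
\cite[Chapter~7]{Schrijver}
\label{thm:linear}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A cone in $\R^d$ defined by finitely many homogeneous linear
inequalities with integer coefficients is the set of nonnegative
combinations of finitely many integer vectors.  Such vectors can be computed
from the inequalities.
\item Let $\mathbb K$ be an ordered field and let
$f_1,\ldots,f_s\in\mathbb K^d$.  Either some linear combination of the $f_j$
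has all coordinates positive, or some nonzero vector with nonnegative
coordinates is orthogonal to every $f_j$.
\end{enumerate}
\end{theorem}

We also need Tarski's theorem that the first-order theory of the ordered
field $\R$ is decidable \cite{Tarski}, and the following case of P\'olya's
theorem.

\begin{theorem}
\cite[Theorem~56]{HLP}
\label{thm:Polya}
If a real Laurent polynomial $f$ is positive on $(0,\infty)$, then
$(1+z)^nf(z)$ has nonnegative coefficients for all large $n$.
\end{theorem}

\subsection{Positive elements of modules}

Call a vector in $\R[z^{\pm1}]^d$ \emph{positive} if each of its coordinates
is nonzero and has nonnegative coefficients.  The next lemma is a
one-variable form of the main theorem of \cite{EMT}.

\begin{lemma}
\label{lem:positivity}
Let $\mathcal M$ be the submodule of $\R[z^{\pm1}]^d$ generated by
$f_1,\ldots,f_s$.  The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
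\item $\mathcal M$ contains a positive vector.
\item For every real $r>0$, some real linear combination of
$f_1(r),\ldots,f_s(r)$ has all coordinates positive.
\end{enumerate}
For generators with rational coefficients, these conditions are decidable.
\end{lemma}

\begin{proof}
Evaluation at $r$ shows that \textup{(i)} implies \textup{(ii)}.  Assume
\textup{(ii)}.  In what follows, inequalities between vectors are
coordinatewise.

Order the field $\R(z)$ by the sign of a function at large real arguments,
and apply Theorem~\ref{thm:linear}\textup{(b)}.  The second alternative is
impossible, since evaluating it at a large $r$ would contradict
\textup{(ii)}.  Hence some $\R(z)$-combination of the $f_j$ is positive at
all large arguments.  Multiplying it by the square of a common denominator
gives $f_\infty\in\mathcal M$ with the same property.  The same argument
near zero gives $f_0\in\mathcal M$.  Choose $b>1$ so that $f_\infty>0$ on
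$[b,\infty)$ and $f_0>0$ on $(0,1/b]$.

Put $J=[1/(4b),4b]$.  By \textup{(ii)} and a partition of unity, there are
continuous functions $c_j$ with $\sum_jc_jf_j>0$ on $J$.  Approximating the
$c_j$ uniformly by polynomials gives $f_*\in\mathcal M$ with $f_*>0$ on $J$.
Consider
\[
 h_n=f_*+\Bigl(\frac z{2b}\Bigr)^nf_\infty+(2bz)^{-n}f_0\in\mathcal M .
\]
We claim that $h_n>0$ on $(0,\infty)$ for large $n$.  On $[1/b,b]$ the last
two terms tend uniformly to zero.  On $[b,4b]$ the second term is positive
and the third tends uniformly to zero.  On $[4b,\infty)$ there are $C,k>0$
such that the coordinates of $f_\infty$ are at least $C^{-1}z^{-k}$, and
those of $f_*$ and $f_0$ have absolute value at most $Cz^k$.  For $n\geq2k$,
the coordinates of the second term are then at least
\[
 2^{n-2k}(2b)^{-2k}C^{-1}z^k,
\]
which exceeds $2Cz^k$ when $n$ is large.  The interval $(0,1/b]$ is treated
by replacing $z$ with $1/z$.  This proves the claim, and
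Theorem~\ref{thm:Polya} gives \textup{(i)}.

Finally, after multiplying the generators by a power of $z$, condition
\textup{(ii)} is a first-order sentence about $\R$.  Tarski's theorem decides
it.
\end{proof}

\subsection{Amalgams of finite groups}

\begin{theorem}
\cite[Chapter~II, \S2.6]{Serre}
\label{thm:Serre}
An amalgamated product of two finite groups, or an HNN extension of a finite
group, is virtually free.  In particular, it is residually finite.
\end{theorem}

We construct finite actions of amalgams by the following observation.

\begin{lemma}
\label{lem:gluing}
Let $C$ be a finite group and $Q$ a $C$-set.  Let $\Omega$ and $\Omega'$ be
finite free $C$-sets with equivariant maps $\kappa:\Omega\to Q$ and
$\kappa':\Omega'\to Q$.  If $|\kappa^{-1}(q)|=|\kappa'^{-1}(q)|$ for every
$q\in Q$, then there is an equivariant bijection $\phi:\Omega\to\Omega'$
with $\kappa'\phi=\kappa$.
\end{lemma}

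\begin{proof}
Choose a point $q$ in each orbit of $Q$.  Its stabilizer acts freely on the
two fibres over $q$, which have equal size.  They are therefore isomorphic
as sets acted on by the stabilizer.  An isomorphism extends uniquely, by
equivariance, to the preimages of the orbit of $q$.
\end{proof}

\section{Towers of finite groups}
\label{sec:towers}

We first describe the groups and their boxes.  We then show that each finite
stage can be continued so that compatible pattern counts are realized at the
next stage.

\subsection{The group of a tower}

\begin{definition}
\label{def:tower}
A \emph{stage of length $m\geq1$} is a finite group $A_m$ with generators
$a_0,\ldots,a_m$ satisfying the following conditions, where
$A_j=\langle a_0,\ldots,a_j\rangle$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The assignment $a_i\mapsto a_{i+1}$ extends to an injective
homomorphism $\theta:A_{m-1}\to A_m$.
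\item There is a homomorphism $A_m\to(\Z/2\Z)^{m+1}$ that sends
$a_0,\ldots,a_m$ to the standard basis.
\end{enumerate}
A \emph{tower} is an increasing sequence of stages $A_1<A_2<\cdots$ with
common generators $a_0,a_1,\ldots$.
\end{definition}

For example, $(\Z/2\Z)^2$ is a stage of length one.  Condition \textup{(ii)}
serves only to make the inclusions $A_{m-1}<A_m$ strict.

Given a tower, put $A_\infty=\bigcup_mA_m$.  Then $\theta$ is an injective
endomorphism of $A_\infty$.  The \emph{group of the tower} is the ascending
HNN extension
\[
 \Gamma=\langle A_\infty,t\mid t^{-1}ut=\theta(u)\quad(u\in A_\infty)\rangle .
\]
It contains $A_\infty$ and is generated by $a_0$ and $t$; words and balls
refer to these two generators.  Let $\chi:\Gamma\to\Z$ be the \emph{height}
homomorphism, given by $\chi(t)=1$ and $\chi(a_0)=0$.  Its kernel is the
increasing union
\[
 N=\bigcup_{j\geq0}t^jA_\infty t^{-j}.
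\]
Every element of $\Gamma$ is uniquely of the form $t^kn$ with $k\in\Z$ and
$n\in N$.

\begin{lemma}
\label{lem:group}
The group of a tower is elementary amenable, one-ended, and not virtually
free.
\end{lemma}

\begin{proof}
The subgroup $N$ is locally finite and $\Gamma/N\cong\Z$, so $\Gamma$ is
elementary amenable.  Since $N$ is an infinite torsion group, $\Gamma$ is not
virtually cyclic.  An amenable virtually free group is virtually cyclic.  By
Stallings' theorem, so is a finitely generated amenable group with more than
one end.
\end{proof}

\subsection{Boxes, patterns and weights}

Recall that $B_m=\{t^ku:0\leq k\leq m,\ u\in A_m\}$.  We shall repeatedly
use the identity
\begin{equation}
 t^ku\,t^i=t^{k+i}\theta^i(u)\qquad(i\geq0,\ u\in A_\infty).
\label{eq:commute}
\end{equation}

\begin{lemma}
\label{lem:ball}
If $s$ is a word of length at most $R$, then $st^R\in B_{2R}$.
\end{lemma}

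\begin{proof}
Move the letters $t^{\pm1}$ of $st^R$ to the left.  Each letter
$a_0^{\pm1}$ becomes $a_j^{\pm1}$, where $j$ is the exponent sum of $t$ to
its right.  Both $j$ and the total exponent sum lie in $[0,2R]$.
\end{proof}

Fix a finite set $\Sigma$, and let $P_m=\Sigma^{B_m}$ be the set of
\emph{patterns} on $B_m$.  Write $p(k,u)$ for $p(t^ku)$.  The group $A_m$
acts on $P_m$, and there are bottom and top restriction maps
$\rho_0,\rho_1:P_m\to P_{m-1}$:
\[
 (u\cdot p)(k,v)=p(k,vu),\qquad
 (\rho_0p)(k,v)=p(k,v),\qquad
 (\rho_1p)(k,v)=p(k+1,\theta(v)).
\]
These formulas involve only the stage $A_m$.  For $u\in A_{m-1}$ they give
\begin{equation}
 \rho_0(u\cdot p)=u\cdot\rho_0p,\qquad
 \rho_1(\theta(u)\cdot p)=u\cdot\rho_1p.
\label{eq:equivariance}
\end{equation}
For a configuration $y\in\Sigma^\Gamma$, let $y_m(g)\in P_m$ be the pattern
$h\mapsto y(hg)$.  By \eqref{eq:commute}, for $u\in A_m$ we have
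\begin{equation}
 y_m(ug)=u\cdot y_m(g),\qquad
 \rho_0y_m(g)=y_{m-1}(g),\qquad
 \rho_1y_m(g)=y_{m-1}(tg).
\label{eq:windows}
\end{equation}

A \emph{signed weight} on $P_m$ is an $A_m$-invariant function $P_m\to\R$.
A \emph{weight} is a nonnegative signed weight.  For $j\in\{0,1\}$ put
\[
 (\partial_jw)(q)=\sum_{p:\ \rho_jp=q}w(p)\qquad(q\in P_{m-1}).
\]
By \eqref{eq:equivariance}, $\partial_jw$ is a signed weight on $P_{m-1}$.

\subsection{Extensible towers}

\begin{definition}
\label{def:extensible}
An inclusion of stages $A_m<A_{m+1}$ has the \emph{extension property} if
the following holds whenever $|\Sigma|\leq m$.  For all weights $w,w'$ on
$P_m$ with $\partial_1w=\partial_0w'$, there is a weight $v$ on $P_{m+1}$
such that
\[
 \partial_0v=w,\qquad\partial_1v=w'.
\]
A tower is \emph{extensible} if $A_m<A_{m+1}$ has this property for every
$m\geq1$.
\end{definition}

Let $A_m$ be a stage, and let $u\mapsto u'$ be an isomorphism onto a second
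copy $A_m'$.  Form the amalgam
\[
 \Delta_m=\langle A_m,A_m'\mid\theta(u)=u'\quad(u\in A_{m-1})\rangle .
\]
Thus $a_i'=a_{i+1}$ for $i<m$, and we put $a_{m+1}=a_m'$.  For $D\geq1$, let
$\Delta_m(D)$ be the quotient of $\Delta_m$ by the intersection of the
kernels of all homomorphisms $\Delta_m\to\Sym(D)$.  There are finitely many
such homomorphisms and they can be listed.  Hence $\Delta_m(D)$ is a finite
group whose multiplication table is computable from $A_m$ and $D$.  Every
action of $\Delta_m$ on at most $D$ points factors through it.

\begin{proposition}
\label{prop:step}
From a stage $A_m$ one can compute an integer $D_m$ with the following
property.  For every $D\geq D_m$, the group $A_{m+1}=\Delta_m(D)$ is a stage
of length $m+1$ containing $A_m$, and $A_m<A_{m+1}$ has the extension
property.
\end{proposition}

\begin{proof}
It suffices to consider the alphabets $\Sigma=\{1,\ldots,n\}$ with
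$n\leq m$.  For each of them, the pairs of weights $(w,w')$ with
$\partial_1w=\partial_0w'$ form a cone as in
Theorem~\ref{thm:linear}\textup{(a)}.  Compute nonzero integer generators of
all these cones.  The two members of a generator have the same total mass.
Let $D_m$ be the largest of these masses multiplied by $|A_m|$, and let
$D\geq D_m$.

We first associate an action of $\Delta_m$ to each generator $(w,w')$.  Let
$\Omega$ be the disjoint union, over $p\in P_m$, of $w(p)$ copies of the
left regular $A_m$-set.  Define $\lambda:\Omega\to P_m$ by sending the
element $u$ of a copy belonging to $p$ to $u\cdot p$.  This map is
equivariant, and invariance of $w$ gives
\[
 |\lambda^{-1}(p)|=|A_m|\,w(p)\qquad(p\in P_m).
\]
Construct $\Omega'$ and $\lambda'$ from $w'$ in the same way.

Let $A_{m-1}$ act on $\Omega$ through $\theta$ and on $\Omega'$ through the
inclusion.  Both actions are free.  The maps $\rho_1\lambda$ and
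$\rho_0\lambda'$ are equivariant by \eqref{eq:equivariance}, and their
fibres have equal sizes because $\partial_1w=\partial_0w'$.  Use
Lemma~\ref{lem:gluing} to identify $\Omega'$ with $\Omega$, and let $A_m'$
act on $\Omega$ through the action on $\Omega'$.  This defines an action of
$\Delta_m$ on $\Omega$ for which
\begin{equation}
 \lambda(u\omega)=u\cdot\lambda(\omega),\qquad
 \lambda'(u'\omega)=u\cdot\lambda'(\omega),\qquad
 \rho_1\lambda=\rho_0\lambda'
\label{eq:labels}
\end{equation}
for all $u\in A_m$ and $\omega\in\Omega$.  Since $|\Omega|\leq D$, the action
factors through $A_{m+1}=\Delta_m(D)$.

Next we check that $A_{m+1}$ is a stage.  At least one generator exists,
since the cone for $|\Sigma|=1$ is nonzero.  Both $A_m$ and $A_m'$ act freely
on its set $\Omega$, so both embed in $A_{m+1}$.  Hence $\theta(u)=u'$
defines an injective homomorphism $A_m\to A_{m+1}$ that sends $a_i$ to
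$a_{i+1}$.  The homomorphisms of Definition~\ref{def:tower}\textup{(ii)} on
the two factors combine to a homomorphism
$\Delta_m\to(\Z/2\Z)^{m+2}$ sending the $a_i$ to the standard basis.  Each of
its coordinates is an action on two points, so it factors through $A_{m+1}$.

It remains to prove the extension property.  By linearity we may assume that
$(w,w')$ is one of the generators.  Define $\Lambda:\Omega\to P_{m+1}$ by
\[
 \Lambda(\omega)(k,u)=
 \begin{cases}
  \lambda(u\omega)(k,e),&0\leq k\leq m,\\
  \lambda'(u\omega)(k-1,e),&1\leq k\leq m+1,
 \end{cases}
 \qquad u\in A_{m+1}.
\]
The two formulas agree for $1\leq k\leq m$ by the last identity in
\eqref{eq:labels}.  The map $\Lambda$ is $A_{m+1}$-equivariant.  For
$u\in A_m$ and $0\leq k\leq m$, the other two identities give
\begin{align*}
 \Lambda(\omega)(k,u)&=\lambda(u\omega)(k,e)=\lambda(\omega)(k,u),\\
 \Lambda(\omega)(k+1,\theta(u))&=\lambda'(u'\omega)(k,e)
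   =\lambda'(\omega)(k,u).
\end{align*}
Thus $\rho_0\Lambda=\lambda$ and $\rho_1\Lambda=\lambda'$.  The weight
$v(p)=|\Lambda^{-1}(p)|/|A_m|$ therefore satisfies $\partial_0v=w$ and
$\partial_1v=w'$.
\end{proof}

\begin{corollary}
\label{cor:computable-tower}
There is an extensible tower whose stages are uniformly computable.
\end{corollary}

\begin{proof}
Take $A_1=(\Z/2\Z)^2$ and $A_{m+1}=\Delta_m(D_m)$.
\end{proof}

The extension property can be iterated.  For $0\leq i\leq L$, define
$\pi_i:P_{m+L}\to P_m$ by $(\pi_ip)(h)=p(ht^i)$.  By \eqref{eq:commute},
$\pi_i$ is the composite of $i$ top restrictions and $L-i$ bottom
restrictions, taken in any order.

\begin{lemma}
\label{lem:iterate}
Suppose that the tower is extensible and that $|\Sigma|\leq m$.  Let
$v_0,\ldots,v_L$ be weights on $P_m$ with
$\partial_1v_i=\partial_0v_{i+1}$ for $0\leq i<L$.  Then there is a weight
$v$ on $P_{m+L}$ whose pushforward under $\pi_i$ is $v_i$ for every $i$.
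\end{lemma}

\begin{proof}
We induct on $L$, the case $L=0$ being trivial.  For $0\leq i<L$, choose a
weight $v_i'$ on $P_{m+1}$ with $\partial_0v_i'=v_i$ and
$\partial_1v_i'=v_{i+1}$.  Then
$\partial_1v_i'=v_{i+1}=\partial_0v_{i+1}'$ for $0\leq i<L-1$.  Apply the
inductive hypothesis to $v_0',\ldots,v_{L-1}'$.
\end{proof}

\section{The counting criterion}
\label{sec:criterion}

In this section $\Gamma$ is the group of an extensible tower and $F$ is the
automaton \eqref{eq:CA}.  Put $\Sigma=\cA\times\cA$, and regard a pair of
configurations as one element $y=(x,x')$ of $\Sigma^\Gamma$.  We call $y$ a
\emph{collision} if $F(x)=F(x')$.  A symbol, pattern or configuration over
$\Sigma$ is \emph{diagonal} if its two components are equal.

\subsection{The pencil of an automaton}
\label{subsec:matrix}

Let $R$ be the largest length of the words $s_1,\ldots,s_k$, and put
\[
 m=\max\{2R,|\Sigma|\}.
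\]
By Lemma~\ref{lem:ball}, $s_jt^Ru\in B_m$ for every $j$ and every
$u\in A_m$.  A pattern $(p,p')\in P_m$ is \emph{admissible} if
\[
 \mu\bigl(p(s_1t^Ru),\ldots,p(s_kt^Ru)\bigr)
 =\mu\bigl(p'(s_1t^Ru),\ldots,p'(s_kt^Ru)\bigr)
 \qquad(u\in A_m).
\]
The admissible patterns form an $A_m$-invariant set that contains every
diagonal pattern.  A configuration $y$ is a collision if and only if
$y_m(g)$ is admissible for every $g\in\Gamma$.

Let $\cO$ be the set of $A_m$-orbits of nondiagonal admissible patterns in
$P_m$, and let $\cE$ be the set of nondiagonal patterns in $P_{m-1}$.  Define
matrices with rows indexed by $\cE$ and columns indexed by $\cO$:
\[
 U(q,O)=|\{p\in O:\rho_1p=q\}|,\qquad
 V(q,O)=|\{p\in O:\rho_0p=q\}|.
\]
The \emph{pencil} of $F$ is $M_F(z)=zU-V$.  If $\cO$ is empty, then every
collision is diagonal and Theorem~\ref{thm:criterion} holds trivially.  We
therefore assume that $\cO$ is nonempty.

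Identify a vector $w\in\R_{\geq0}^{\cO}$ with the weight that takes the value
$w(O)$ on each pattern of $O$ and vanishes on all other patterns.  Then $Uw$
and $Vw$ are the restrictions of $\partial_1w$ and $\partial_0w$ to $\cE$.

\begin{definition}
A \emph{chain} on an interval $I\subseteq\Z$ is a family
$(w_i)_{i\in I}$ in $\R_{\geq0}^{\cO}$ such that
\[
 Uw_i=Vw_{i+1}\qquad\text{whenever }i,i+1\in I.
\]
\end{definition}

A finitely supported family of nonnegative vectors is a chain on $\Z$ exactly
when $w(z)=\sum_iw_iz^i$ satisfies $M_F(z)w(z)=0$.

\subsection{Collisions and chains}

The next two lemmas pass from collisions to chains and back.  Only the second
uses extensibility.

\begin{lemma}
\label{lem:counting}
Let $y$ be a collision, and let $(E_i)_{i\in I}$ be subsets of $\Gamma$ with
$A_mE_i=E_i$ and $E_{i+1}=tE_i$.  Suppose that each $E_i$ contains only
finitely many $g$ for which $y_m(g)$ is nondiagonal.  For nondiagonal $p$ put
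\[
 w_i(p)=|\{g\in E_i:y_m(g)=p\}|.
\]
Then $(w_i)_{i\in I}$ is a chain.
\end{lemma}

\begin{proof}
Each $w_i$ is supported on admissible patterns, and it is $A_m$-invariant by
\eqref{eq:windows}.  Let $q\in\cE$.  Every pattern that restricts to $q$ is
nondiagonal, so \eqref{eq:windows} gives
\[
 (Uw_i)(q)=|\{g\in E_i:y_{m-1}(tg)=q\}|
 =|\{g\in E_{i+1}:y_{m-1}(g)=q\}|=(Vw_{i+1})(q).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:realization}
Let $w_0,\ldots,w_L$ be a chain with $w_j\neq0$.  There is a pattern
$p\in P_{m+L}$ such that the patterns
\[
 p_{i,u}:h\longmapsto p(ht^iu)\qquad(0\leq i\leq L,\ u\in A_{m+L})
\]
on $B_m$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $p_{i,u}$ is admissible.
\item If $w_i=0$, then $p_{i,u}$ is diagonal for every $u$.
\item The pattern $p_{j,e}$ is nondiagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain equations say nothing about diagonal patterns, so we first balance
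those.  Call a signed weight \emph{diagonal} if it is supported on diagonal
patterns.

We claim that every diagonal signed weight $\nu$ on $P_{m-1}$ equals
$\partial_0d$ for some diagonal signed weight $d$ on $P_m$.  By linearity we
may assume that $\nu$ is a probability distribution.  The box $B_m$ is the
disjoint union of its top layer $t^mA_m$ and the sets $B_{m-1}c$, where $c$
runs through representatives of the right cosets of $A_{m-1}$ in $A_m$,
including $e$.  Choose the patterns $h\mapsto p(hc)$ independently with law
$\nu$, and fill the top layer with one fixed diagonal symbol.  An element of
$A_m$ permutes these independent patterns and acts on each by an element of
$A_{m-1}$.  The resulting law $d$ is therefore invariant, and
$\partial_0d=\nu$.  This proves the claim.

By the chain equations, $\partial_1w_i-\partial_0w_{i+1}$ is a diagonal
signed weight.  Put $d_0=0$, and use the claim to choose diagonal signed
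weights $d_1,\ldots,d_L$ successively so that
\[
 \partial_0d_{i+1}=\partial_1d_i+\partial_1w_i-\partial_0w_{i+1}.
\]
Let $\mathbf 1$ be the indicator function of the diagonal patterns in $P_m$.
Then $\partial_0\mathbf 1=\partial_1\mathbf 1$, because $\rho_0$ and $\rho_1$
forget the same number of sites.  For a sufficiently large constant $C$, the
functions
\[
 v_i=w_i+d_i+C\mathbf 1
\]
are weights with $\partial_1v_i=\partial_0v_{i+1}$.  They are supported on
admissible patterns, and $v_i$ agrees with $w_i$ on nondiagonal patterns.

Let $v$ be the weight on $P_{m+L}$ given by Lemma~\ref{lem:iterate}.  Since
$w_j\neq0$, there is $p$ such that $v(p)>0$ and $\pi_jp$ is nondiagonal.
This is \textup{(iii)}.  For $u\in A_{m+L}$ we have $v(u\cdot p)=v(p)>0$ and
$\pi_i(u\cdot p)=p_{i,u}$.  Hence $v_i(p_{i,u})>0$, which gives \textup{(i)}
and \textup{(ii)}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

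\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(a)}]
By Theorem~\ref{thm:GoE}, it suffices to show that $F$ fails to be
pre-injective if and only if there is a nonzero finitely supported chain on
$\Z$.

Suppose that $y$ is a collision whose set of nondiagonal sites is finite and
nonempty.  Then the set of $g$ for which $y_m(g)$ is nondiagonal is also
finite and nonempty.  Lemma~\ref{lem:counting}, applied with
$E_i=\chi^{-1}(i)$, gives the required chain.

Conversely, take a nonzero finitely supported chain.  After shifting indices,
assume that it is supported in $\{1,\ldots,L-1\}$.  Let $p$ be the pattern
given by Lemma~\ref{lem:realization} for $w_0,\ldots,w_L$.  Extend $p$ to a
configuration $y$ by putting a fixed diagonal symbol outside $B_{m+L}$.  The
set of nondiagonal sites of $y$ is finite and nonempty.  We show that $y$ is
a collision.

As $u$ ranges over $A_{m+L}$, the sets $B_mu$ cover all sites of $B_{m+L}$ of
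height at most $m$, and the sets $B_mt^Lu$ cover all those of height at least
$L$.  Since $w_0=w_L=0$, it follows that $y$ is diagonal at every site of
height at most $m$ or at least $L$.

Now let $g=t^in$ with $n\in N$.  If $i<0$ or $i>L$, then $y_m(g)$ is diagonal
by the preceding paragraph.  Suppose that $0\leq i\leq L$.  If
$n\in A_{m+L}$, then $y_m(g)=p_{i,n}$ is admissible.  If $n\notin A_{m+L}$,
then the sites of $B_mg$ have the form $t^{k+i}\theta^i(u)n$ with
$\theta^i(u)\in A_{m+L}$.  None of them lies in $B_{m+L}$, so $y_m(g)$ is
diagonal.  In every case $y_m(g)$ is admissible, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(b)}]
Suppose first that $M_F(r)w=0$ for some $r>0$ and some nonzero $w\geq0$.
Then $w_i=r^{-i}w$ is a chain on $\Z$.  For each $L$, apply
Lemma~\ref{lem:realization} to $w_0,\ldots,w_{2L}$ with $j=L$, obtaining a
pattern $p\in P_{m+2L}$.  Choose a configuration $y^L$ with
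$y^L(ht^{-L})=p(h)$ for $h\in B_{m+2L}$.  Then
\[
 y^L_m(t^iut^{-L})=p_{i,u}\qquad(0\leq i\leq2L,\ u\in A_{m+2L}).
\]
In particular, $y^L_m(e)$ is nondiagonal.  By Lemma~\ref{lem:ball},
$y^L_m(g)$ is admissible for every $g$ in the ball of radius $L$.  Any limit
point of the sequence $(y^L)$ is therefore a nondiagonal collision, and $F$
is not injective.

Suppose next that no such pair $(r,w)$ exists.  By
Theorem~\ref{thm:linear}\textup{(b)}, for every $r>0$ some real combination
of the rows of $M_F(r)$ has all coordinates positive.
Lemma~\ref{lem:positivity} then gives a row vector $\eta(z)$ of Laurent
polynomials such that
\[
 c(z)=\eta(z)M_F(z)
\]
is positive.  Choose $K$ so that all exponents occurring in $\eta$ and $c$
lie in $[-K,K]$, and put $L=2K+1$.

Assume, for a contradiction, that there is a nondiagonal collision $y$.
After translating it, we may assume that $y(e)$ is nondiagonal.  The finite
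sets
\[
 E_i=t^{i+L}A_{m+2L}\,t^{-L}\qquad(-L\leq i\leq L)
\]
satisfy $E_{i+1}=tE_i$, and $A_mE_i=E_i$ by \eqref{eq:commute}.
Lemma~\ref{lem:counting} gives a chain $w_{-L},\ldots,w_L$, and $w_0\neq0$
because $e\in E_0$.  Put $w(z)=\sum_{|i|\leq L}w_iz^i$.  The chain equations
cancel all but two terms of $M_F(z)w(z)$, so
\[
 c(z)w(z)=\eta(z)\bigl(z^{L+1}Uw_L-z^{-L}Vw_{-L}\bigr).
\]
The right side has no term with exponent in $[-K,K]$.  The left side is
$\sum_{O\in\cO}c_O(z)w_O(z)$, a sum of products of Laurent polynomials with
nonnegative coefficients.  If $w_0(O)>0$, it has a positive coefficient at
every exponent occurring in $c_O$.  Since $c_O\neq0$ and these exponents lie
in $[-K,K]$, we have a contradiction.  Hence $F$ is injective.
\end{proof}

The two criteria are different, as the following example shows.

\begin{example}[Surjectivity without injectivity]
Let $\cA=\Z/2\Z$ and $F(x)(g)=x(g)+x(tg)$.  The difference of two
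configurations with the same image is constant on each coset
$\langle t\rangle g$.  These cosets are infinite, so $F$ is pre-injective and
hence surjective.  It is not injective, since it identifies the two constant
configurations.  If $t$ is replaced by the finite-order element $a_0$, the
cosets become finite and the automaton is no longer surjective.
\end{example}

\section{Decision procedures}
\label{sec:decision}

We now show that the three problems are exactly as hard as computing the
tower.

\begin{proposition}
\label{prop:equivalence}
Let $\Gamma$ be the group of an extensible tower.  The word, surjectivity,
injectivity and bijectivity problems for $\Gamma$ are all Turing equivalent
to the function that assigns to $m$ the stage $A_m$, given by its
multiplication table and generators.
\end{proposition}

\begin{proof}
Suppose that the stages are available.  For a word $s$ of length $R$, the
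proof of Lemma~\ref{lem:ball} computes $k$ and $u\in A_{2R}$ with
$st^R=t^ku$.  Then $s=e$ exactly when $k=R$ and $u=e$.  This solves the word
problem, and it also allows us to compute $M_F$ from a description of $F$.

The condition in Theorem~\ref{thm:criterion}\textup{(b)} is a first-order
sentence about $\R$.  Tarski's theorem therefore decides injectivity.  By
Theorem~\ref{thm:GoE}, it also decides bijectivity.

For a nonempty set $J\subseteq\cO$, let $M_J$ consist of the columns of $M_F$
indexed by $J$.  Sort the solutions in
Theorem~\ref{thm:criterion}\textup{(a)} according to their sets of nonzero
entries.  We find that $F$ is not surjective exactly when, for some $J$, the
kernel of $M_J$ in $\R[z^{\pm1}]^J$ contains a positive vector.  Compute a
Smith normal form $XM_JY$ over $\Q[z]$, with $X$ and $Y$ invertible.  The
columns of $Y$ corresponding to the zero columns of this form generate the
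kernel over $\R[z^{\pm1}]$.  Lemma~\ref{lem:positivity} decides whether their
span contains a positive vector.  There are finitely many sets $J$, so this
decides surjectivity.

For the converse reductions, associate to a word $s$ the automaton
$F_s(x)(g)=x(g)\,x(sg)$ on $\{0,1\}^\Gamma$.  If $s=e$, then $F_s$ is the
identity.  If $s\neq e$, then a configuration with a single symbol $1$ has
the same image as the zero configuration.  In that case $F_s$ is not
pre-injective, so it is neither injective nor surjective.  Thus each of the
three problems computes the word problem.  Finally, the word problem computes
$A_m$: enumerate products of $a_0,\ldots,a_m$ until the set of their values
is closed under multiplication.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be the group of the tower in
Corollary~\ref{cor:computable-tower}.  It is generated by $a_0$ and $t$.  The
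subgroup $N$ and Lemma~\ref{lem:group} give \textup{(i)}.
Proposition~\ref{prop:equivalence} gives \textup{(ii)} and \textup{(iii)}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
There are finitely many descriptions of length at most $n$.  For each of
them, decide whether the automaton is bijective and whether it is surjective.
By compactness, the inverse of a bijective automaton is an automaton, and a
nonsurjective automaton omits some finite pattern.  The word problem is
decidable, so a proposed inverse or omitted pattern can be checked by a
finite computation.  Exhaustive search therefore finds one in each case.  Let
$\beta(n)$ be the largest radius that occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
Let $X$ be a set of positive integers of degree $\mathbf d$.  For any stage
$A_m$, the amalgamated subgroup is proper in both factors of $\Delta_m$.
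Hence $\Delta_m$ is infinite, and it is residually finite by
Theorem~\ref{thm:Serre}.  The orders $|\Delta_m(D)|$ are therefore unbounded
as $D$ grows.  Let $D_m^+$ be the least $D>D_m$ with
$|\Delta_m(D)|>|\Delta_m(D_m)|$; it is computable from $A_m$.

Start with $A_1=(\Z/2\Z)^2$ and put
\[
 A_{m+1}=
 \begin{cases}
  \Delta_m(D_m^+),&m\in X,\\
  \Delta_m(D_m),&m\notin X.
 \end{cases}
\]
This tower is extensible by Proposition~\ref{prop:step}, and it is computable
from $X$.  Conversely, $m\in X$ exactly when
$|A_{m+1}|>|\Delta_m(D_m)|$, so $X$ is computable from the tower.  Apply
Lemma~\ref{lem:group} and Proposition~\ref{prop:equivalence}.
\end{proof}

The group of a tower is the direct limit of the HNN extensions of $A_m$ along
$\theta:A_{m-1}\to A_m$.  If it were finitely presented, it would coincide
with one of them and would be virtually free by Theorem~\ref{thm:Serre}.  Our
construction thus never produces a finitely presented group, and it leaves
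open the question of \cite{CCFS} restricted to that class.

\end{document}
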